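\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oH}{\overline H}
\newcommand{\oU}{\overline U}
\newcommand{\uU}{\underline U}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Strict convexity of the effective Lagrangian]{Strict convexity of the effective Lagrangian for Hamilton--Jacobi--Bellman equations in one-dimensional dynamic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakhtin and Dow showed that the effective Lagrangian of a directed variational problem in a Poissonian space-time potential is differentiable. We prove that in one space dimension it is strictly convex whenever the kinetic energy is, so that the effective Hamiltonian is $C^1$. More precisely, it can be affine on an interval only if the potential is nonnegative and it equals the kinetic energy there. In every dimension, we show that its gradient is locally Lipschitz.
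\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $L:\R^d\to\R$ be a convex kinetic energy, and let $F$ be a random potential on $\R\times\R^d$ obtained by placing i.i.d.\ bumps at the points of a Poisson process. The action of a path $\gamma$ is
\begin{equation}\label{eq:action}
A(\gamma)=\int \big[L(\dot\gamma_s)+F(s,\gamma_s)\big]\,ds .
\end{equation}
The least action needed to travel from $(0,0)$ to $(T,Tv)$ grows like $T\Lambda(v)$, where the effective Lagrangian $\Lambda$ is deterministic and convex. The main theorem of Bakhtin and Dow \cite{BD} says that $\Lambda$ has no corners. They record the conjecture that, for a broad class of $L$ and $F$, it has no flat pieces either.

We prove this conjecture for $d=1$, for all the potentials of \cite{BD}. Theorem~\ref{thm:main} says that $\Lambda$ is \textbf{strictly convex} if $L$ is strictly convex, and also, for any convex superlinear $L$, if $F$ can take negative values. In the remaining case, $\Lambda$ can be flat only where it coincides with $L$. For the associated Hamilton--Jacobi--Bellman (HJB) equation, this means that homogenization creates no corners in the Hamiltonian. In every dimension, we also improve differentiability to $C^{1,1}_{\rm loc}$ regularity (Theorem~\ref{thm:lip}).

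We do not prove strict convexity for $d\ge2$, since our argument relies on paths crossing in the plane. Nor do we obtain a lower bound on the curvature of $\Lambda$.

\subsection{Background}
Shape functions in the KPZ universality class are expected to be differentiable and strictly convex, see \cite{ADH,BK}. Both properties are immediate when a symmetry determines the shape, as in the shear-invariant model of \cite{BCK}. Some hypothesis is necessary, because percolation of minimal weights produces flat edges \cite{DL}. Approximate shear invariance gives differentiability for many models in continuous space \cite{BD0,BD,BD2}, and Bakhtin and Edidin \cite{BE} recently extended this method to piecewise smooth Lagrangians. The method bounds the shape function from above and does not exclude flat pieces. General strict convexity is described as open in \cite{BE}.

The closest work is the OpenAI preprint \cite{OAI}, which claims strict convexity for first passage percolation on $\Z^2$ with exponential weights. An extension to the corner growth model is announced in \cite{JRS}, and further improvements on the lattice are mentioned in \cite{Geo}. We use no result from these papers, but our proof shares its outline with the strategy described in \cite[Section~1.2]{OAI}, and that outline should be credited to it. A long minimizer aimed at an endpoint of the flat piece supplies crossings of small truncated mean cost. Rare shortcuts are controlled because a competing path could collect them. The truncation is then removed and the estimate is iterated over scales.

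The implementation in \cite{OAI} uses a Busemann cocycle, local potentials approximating it, and an area-preserving deformation. We instead work with point-to-point actions averaged over the environment near their endpoints, and prove third-power tail bounds for them by a multiscale argument. This requires no information on the law of the bumps beyond a moment bound, and it identifies the exceptional case. We also use standard tools: exchanging the tails of crossing paths, greedy lattice animals \cite{CGGK,Mar}, contours in oriented percolation \cite{Dur}, and convergence rates derived from concentration \cite{Ale}. Theorem~\ref{thm:lip} is a short refinement of the shear argument of \cite{BD}.

\section{Set-up}

\subsection{Notational conventions}
A space-time point is written $a=(t_a,x_a)$. Paths are absolutely continuous, and $|\gamma|=\int|\dot\gamma_s|ds$. Positive constants $c,C$ may change from line to line and never depend on the scale. Events hold \emph{with overwhelming probability} (w.o.p.) at scale $n$ if they fail with probability $O(n^{-k})$ for every $k$.

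\subsection{The variational problem}
For a class $\Sigma$ of paths, let $A(\Sigma)=\inf_{\gamma\in\Sigma}A(\gamma)$. For the class of all paths from $a$ to $b$ we write $A(a,b)$. Put
\[
u(t,x)=\E A\big((0,0),(t,x)\big),\qquad \Lambda(v)=\lim_{T\to\infty}\frac{u(T,Tv)}T=\inf_{T>0}\frac{u(T,Tv)}T .
\]
By subadditivity of $u$ and Lemma~\ref{lem:animal}, the limit exists, and $\Lambda$ is finite, convex and superlinear. By Kingman's theorem it is also the almost sure limit studied in \cite{BD}.

\subsection{The random potential}
Fix $R\ge1$. Let $\mathscr C$ be the space of continuous functions $\varphi(t,x)$ supported in $[-R,R]^{1+d}$ that have two continuous derivatives in $x$, with norm $\|\varphi\|=\|\varphi\|_\infty+\|\nabla\varphi\|_\infty+\|\nabla^2\varphi\|_\infty$. Let $\Q$ be a probability measure on $\mathscr C$ under which $\|\varphi\|$ has a finite exponential moment. We set
\[
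F(t,x)=\sum_i\varphi_i(t-t_i,x-x_i),
\]
where $\{(t_i,x_i,\varphi_i)\}$ is a Poisson process whose intensity is a constant multiple of $dt\otimes dx\otimes\Q$.

\subsection{The generalized kinetic energy}
We always assume that $L:\R^d\to\R$ is convex and that $L(v)/|v|\to\infty$ as $|v|\to\infty$. For Theorem~\ref{thm:lip} we add the smoothness condition of \cite{BD}: $L\in C^2$ and, for some $\delta_0\in(0,1)$,
\begin{equation}\label{eq:L2}
\sup_{|r|\le\delta_0}\|\nabla^2L(v+r)\|\le C(1+|L(v)|),\qquad v\in\R^d.
\end{equation}

\subsection{Results}

\begin{theorem}\label{thm:main}
Let $d=1$. If $\Lambda$ is affine on an interval of positive length, then $\Q$-almost every $\varphi$ is nonnegative, and $\Lambda=L$ on that interval. In particular, $\Lambda$ is strictly convex on $\R$ if $L$ is strictly convex or if $\Prb(F(0,0)<0)>0$.
\end{theorem}

The example $F\equiv0$ shows that the exception cannot be removed. The proof uses no derivatives of $L$ or of the bumps.

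\begin{theorem}\label{thm:lip}
For every $d\ge1$, if \eqref{eq:L2} holds, then $\nabla\Lambda$ is locally Lipschitz on $\R^d$.
\end{theorem}

Let $H$ and $\oH$ be the Legendre--Fenchel transforms of $L$ and $\Lambda$. The fundamental solution of $\partial_tU+H(\nabla U)=F$ homogenizes to that of $\partial_tU+\oH(\nabla U)=0$, see \cite[Theorem~2.3]{BD}.

\begin{theorem}\label{thm:hjb}
{\rm(i)} Let $d=1$. If $\oH$ is not differentiable at $p$, then $F\ge0$ almost surely, $\oH(p)=H(p)$, and $H$ is not differentiable at $p$. In particular, $H\in C^1$ implies $\oH\in C^1$.

{\rm(ii)} For every $d\ge1$, if \eqref{eq:L2} holds, then $\oH$ is strongly convex on bounded convex sets.
\end{theorem}

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. It relies on estimates established in Section~\ref{sec:bounds} and on three lemmas postponed to Section~\ref{sec:tech}. The other two theorems are proved in Section~\ref{sec:other}.

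\section{Proof of Main Theorem}\label{sec:main}

Let $d=1$, and suppose that $\Lambda$ is affine on an interval of positive length. The maximal interval containing it on which $\Lambda$ is affine is compact. Our class of models is preserved by shears, by rescaling of space, and by subtracting an affine function from $L$. So we may assume that
\begin{equation}\label{eq:flat}
\Lambda\ge0,\qquad \{\Lambda=0\}=[-1,1].
\end{equation}
We must show that the bumps are nonnegative and that $L=0$ on $[-1,1]$. We fix
\[
\beta=0.55,\qquad \alpha=0.6,\qquad \kappa=10^{-5}.
\]

\subsection{Corridors and averaged actions}
The following facts are proved in Section~\ref{sec:bounds}.

\begin{proposition}\label{prop:basic}
Assume \eqref{eq:flat}.
\begin{enumerate}
\item[(a)] For each point $a$ there is a random variable $\Xi_a\ge0$, with an exponential moment bounded uniformly in $a$, such that every path $\gamma$ through $a$ of duration $t$ satisfies $A(\gamma)\ge|\gamma|-C(1+t)-\Xi_a$. If $\gamma$ is $S$-Lipschitz, then also $A(\gamma)\le C_S(1+t)+\Xi_a$.
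\item[(b)] The function $u(t,\cdot)$ is convex and nonnegative. For $t\ge1$ and $|x|\le t$, we have $u(t,x)\le Ct^\beta$, and $A((0,0),(t,x))\le Ct^\beta$ w.o.p.\ at scale $t$.
\item[(c)] For each $\delta>0$ there is $\theta>0$ such that, w.o.p.\ at scale $n$, all $a,b\in[-n^{10},n^{10}]^2$ with $0<t_b-t_a\le n$ satisfy
\[
A(a,b)\ge\theta\big(|x_b-x_a|-(1+\delta)(t_b-t_a)\big)^+-C_\delta n^\beta .
\]
\item[(d)] Let $\delta>0$, $t\ge1$ and $|x|\le t$. Restricting to paths with $|\gamma_{s'}-\gamma_s|\le2|s'-s|+\delta t$ for all $s,s'$ increases $u(t,x)$ by at most $C_\delta/t$.
\end{enumerate}
\end{proposition}

Let $\zeta$ be a $\frac34$-Lipschitz path of duration $t\ge1$. The \emph{corridor} $\Sigma(\zeta)$ is the class of paths that have the same endpoints as $\zeta$ and satisfy $|\gamma_s-\zeta_s|\le\kappa t$ throughout. Write $g(t)=u(t,0)$, and for $j\ge0$ define
\begin{align*}
\oU_j&=\sup\big\{\E A(\Sigma(\zeta)):\ \zeta\text{ has duration in }[2^j,2^{j+1}]\big\},\\
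\uU_j&=\inf\big\{u(t,x):\ t\in[2^j,2^{j+1}],\ |x|\le\tfrac34t\big\},\qquad o_j=\oU_j-\uU_j .
\end{align*}
Cutting $\zeta$ into $10/\kappa$ equal parts and applying (b) and (d) to each gives $0\le\uU_j\le\oU_j\le C2^{\beta j}$. Hence
\[
e_j=2^{-\alpha j}+\sum_{i\ge0}2^{-\alpha|i-j|}o_i
\]
is finite. Put $e(t)=e_j$ for $2^j\le t<2^{j+1}$, so that $e(t)\ge t^{-\alpha}$. The intervals $[\uU_j,\oU_j]$ and $[\uU_{j+1},\oU_{j+1}]$ both contain $g(2^{j+1})$. Therefore, if $\Sigma$ is a corridor of duration $t'$, or the class of all paths between the endpoints of such a corridor, then
\begin{equation}\label{eq:reg}
e(t')+|\E A(\Sigma)-g(t)|\le C\max(t/t',t'/t)^\alpha e(t),\qquad t,t'\ge1 .
\end{equation}

For a time interval $I$, let $\Fc_I$ be generated by the Poisson points whose time coordinate is within distance $R$ of $I$. These points determine $F$ on $I\times\R$. If $\Sigma$ is a class of paths from $a$ to $b$ and $t_b-t_a>2h$, we call $I=[t_a+h,t_b-h]$ its \emph{core} and define the \emph{averaged action}
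\[
\Phi_h(\Sigma)=\E[A(\Sigma)\mid\Fc_I].
\]
We write $\Phi_h(a,b)$ if $\Sigma$ is the class of all paths from $a$ to $b$. From now on $h$ is large.

\subsection{The main idea of the proof}
We will show that \eqref{eq:flat} forces $\oU_j$ to stay bounded. This can happen only if actions are almost surely bounded below, which leads to the conclusion of the theorem.

The function $e$ measures how much mean actions vary near a given scale. It may be much smaller than $g$. Nevertheless, because paths cross, it controls the fluctuations of averaged actions (Section~\ref{sec:tails}).

A long minimizer of slope $1$ has negligible action. It is also nearly straight, since $1$ is an extreme point of the flat piece, so it has too little freedom to seek out atypical regions. Cutting it with short transversal paths, we find that inserting a stretch of slope $\pm1$ into a path costs only $o(e)$ on average (Section~\ref{sec:pieces}).

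Zigzags made of such stretches fit into any corridor. Thus mean actions increase by only $o(e)$ from one scale to the next. As they are nonnegative, $e_j$ must be summable (Section~\ref{sec:proof}).

\subsection{Lower tails}\label{sec:tails}
Our first lemma moves the starting point of a path at a price of order $e$ rather than $g$.

\begin{lemma}\label{lem:transfer}
Let $a-a_0=(t,x)$ with $t\ge h$ and $|x|\le t/4$. There is a random variable $T$, determined by $F$ at times up to $t_a+h/2$, such that $\E T\le C(t/h)^\alpha e(h)$ and the following holds. For every path $\gamma$ from $a$ of duration at least $h$ and every $\eps>0$, there is a path from $a_0$ of action at most $A(\gamma)+T+\eps$ that stays within distance $t$ of $x_a$ until it joins $\gamma$, no later than $t_a+h/2$, and then follows $\gamma$. The same is true with time reversed.
\end{lemma}

\begin{proof}
We first describe one step. Let $b-b_0=(s,y)$ with $|y|\le s/4$, and put $b'=b+(s,0)$. Let $\Sigma_\pm$ be the corridor around the broken line with vertices $b_0$, $b\pm(0,s/4)$, $b'$. A path $\gamma$ from $b$ that passes weakly to the left of $b'$ meets every path in $\Sigma_-$. Otherwise it meets every path in $\Sigma_+$.

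Exchanging tails at the meeting point produces a path from $b_0$ that ends like $\gamma$, and a path from $b$ to $b'$. So the former can be chosen with action at most $A(\gamma)+\max_\pm A(\Sigma_\pm)-A(b,b')+\eps$. Since $A(\Sigma_\pm)\ge A(b_0,b')$, the extra cost is at most $\eps$ plus
\[
A(\Sigma_+)+A(\Sigma_-)-A(b_0,b')-A(b,b').
\]
By \eqref{eq:reg}, this variable has mean at most $Ce(s)$.

Now let $a_i$ be the point of the segment $[a_0,a]$ at time $t_a-2^{-i}t$, for $0\le i\le m$, where $2^{-m}t\in(h/4,h/2]$. Apply the step to move the starting point from $a$ to $a_m$, then to $a_{m-1}$, and so on down to $a_0$. Let $T$ be the sum of the corresponding variables. Then $\E T\le C\sum_{i\le m}e(2^{-i}t)\le C(t/h)^\alpha e(h)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Fix $K$. If $2h<t_b-t_a\le Kh$ and $|x_b-x_a|\le Kh$, then
\[
\Prb\big(\Phi_h(a,b)<g(h)-\lambda e(h)\big)\le C_K\lambda^{-3},\qquad\lambda\ge1 .
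\]
\end{lemma}

\begin{proof}
Write $g=g(h)$ and $e=e(h)$. Let $\Sigma$ consist of the paths from $a$ to $b$ that stay within distance $K'h$ of $x_a$. For a large constant $K'$, Proposition~\ref{prop:basic}(a) gives $\|\Phi_h(\Sigma)-\Phi_h(a,b)\|_3\le C/h\le Ce$. So it suffices to bound
\[
q(\lambda)=\Prb(\Phi_h(\Sigma)<g-\lambda e).
\]

\emph{Step 1: translates in space.}
Let $D\ge2$ be an integer. Take spatial translates $\Sigma_1,\dots,\Sigma_D$ of $\Sigma$ at spacing $4K'h$. Next to them place a corridor $\Sigma_0$ around a constant path with the same time span. The variables $\Phi_h(\Sigma_i)$, $0\le i\le D$, are independent, and these classes have a common core $I$.

Choose $a_0$ and $b_0$ with the same spatial coordinate, a time $C_1Dh$ before and after these classes. Here $C_1$ is large enough for Lemma~\ref{lem:transfer} to apply at both ends of every $\Sigma_i$. The variables $T$ are independent of $\Fc_I$, so
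\begin{equation}\label{eq:harvest}
\E[A(a_0,b_0)\mid\Fc_I]\le\min_{0\le i\le D}\Phi_h(\Sigma_i)+CD^\alpha e .
\end{equation}
By \eqref{eq:reg}, the left side has mean at least $g-CD^\alpha e$, and $\E\Phi_h(\Sigma_0)\le g+Ce$. Let $\mathcal E$ be the event that $\Phi_h(\Sigma_i)<g-\lambda e$ for some $i\ge1$. Bound the minimum by $g-\lambda e$ on $\mathcal E$ and by $\Phi_h(\Sigma_0)$ off $\mathcal E$. Taking expectations gives $\lambda\Prb(\mathcal E)\le CD^\alpha$.

Since $\Prb(\mathcal E)=1-(1-q(\lambda))^D$, we get $q(2CD^\alpha)\le1/D$ for every $D$. As $1/\alpha>3/2$, this implies
\begin{equation}\label{eq:threehalves}
\|(g-\Phi_h(a,b))^+\|_{3/2}\le C_Ke .
\end{equation}

\emph{Step 2: translates in space and time.}
Repeat the family $\Sigma_1,\dots,\Sigma_D$ at $D$ times spaced by $2Kh$. Denote the cores by $I_k$ and the corresponding independent events by $\mathcal E_k$. Choose $a_0,b_0$ as before, now serving all $D^2$ classes, and let $\Psi=\Phi_{Dh}(a_0,b_0)$. For $C_1\ge2$, its core contains every $I_k$. As in \eqref{eq:harvest},
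\[
\E[g-\Psi\mid\Fc_{I_k}]\ge(\lambda-CD^\alpha)e\qquad\text{on }\mathcal E_k .
\]
By \eqref{eq:threehalves} at scale $Dh$ and by \eqref{eq:reg}, $\|(g-\Psi)^+\|_{3/2}\le CD^\alpha e$. With $\mathcal N=\sum_k\mathbf 1_{\mathcal E_k}$, H\"older's inequality yields
\[
(\lambda-CD^\alpha)\,\E\mathcal N\le CD^\alpha\|\mathcal N\|_3 .
\]
A binomial variable of mean at least $1$ satisfies $\|\mathcal N\|_3\le C\,\E\mathcal N$. So for $\lambda=C_2D^\alpha$ with $C_2$ large we must have $\E\mathcal N<1$, whence $q(C_2D^\alpha)\le2D^{-2}$. Finally, $2/\alpha>3$.
\end{proof}

\subsection{Junctions and pieces}\label{sec:pieces}
In this subsection $\ell=100h$, and we normalize averaged actions by setting
\[
Z(\Sigma)=\frac{\Phi_h(\Sigma)-g(\ell)}{e(\ell)}.
\]
For a point $v$, put $a_v=v-(50h,0)$ and $b_v=v+(50h,0)$. We use three classes of paths, called \emph{junctions} at $v$. All have the core $[t_v-49h,t_v+49h]$.
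\begin{itemize}
\item $J^0_v$ consists of the paths from $a=a_v$ to $b=b_v$ such that
\begin{equation}\label{eq:diamond}
|\gamma_s-x_a|\le2(s-t_a)+h,\qquad|\gamma_s-x_b|\le2(t_b-s)+h\qquad\text{for all }s.
\end{equation}
\item $J^1_v$ is defined by \eqref{eq:diamond} with $a=a_v-(0,25h)$ and $b=b_v+(0,25h)$.
\item $J^*_v\supset J_v^0$ consists of the paths from $a_v$ to $b_v$ that stay within $3\ell$ of $x_v$.
\end{itemize}

\begin{lemma}\label{lem:junction}
Each junction $J$ satisfies $\Prb(|Z(J)|>\lambda)\le C\lambda^{-3}$ for $\lambda\ge1$. Moreover, $\E Z(J^*_v)\ge0$, and $\E Z(J^0_v)\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
The lower tails follow from Lemma~\ref{lem:lower}. The claims about means follow from the definition of $g$, from Proposition~\ref{prop:basic}(d), and from $e(\ell)\ge\ell^{-\alpha}$.

For the upper tail, consider four paths $\zeta_0,\dots,\zeta_3$ between the endpoints of $J$. The path $\zeta_i$ moves linearly away from the straight segment during the first $h/2$ units of time, keeps the offset $ih/40$, and returns linearly during the last $h/2$ units. These paths are $\frac34$-Lipschitz, and $\Sigma(\zeta_i)\subset J$. At times within $2R$ of the core, the four corridors are more than $2R$ apart. Hence the variables $Z(\Sigma(\zeta_i))$ are independent. By \eqref{eq:reg} and Lemma~\ref{lem:lower}, their positive parts have bounded means. Since $Z(J)$ is at most their minimum, $\Prb(Z(J)>\lambda)\le C\lambda^{-4}$.
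\end{proof}

Let $\tau\in[2\ell,40\ell]$ and $v'=v+(\tau,\tau)$. The \emph{piece} $\Pi^+(v,v')$ is the class of paths from $a_v$ to $b_{v'}$ that stay within spatial distance $2\ell$ of the line through $v$ and $v'$ and satisfy
\begin{equation}\label{eq:gates}
\begin{aligned}
|\gamma(t_v-49h)-x_v|&\le3h, &\qquad \gamma(t_v+49h)&\ge x_v+3h,\\
\gamma(t_{v'}-49h)&\le x_{v'}-3h, &\qquad |\gamma(t_{v'}+49h)-x_{v'}|&\le3h .
\end{aligned}
\end{equation}
Its mirror image is the piece $\Pi^-(v,v')$, for $v'=v+(\tau,-\tau)$.

To cut and paste averaged actions, we attach to each junction time two independent copies of the Poisson process, a \emph{past copy} and a \emph{future copy}. For a class that begins in a junction at $v$ and ends in a junction at $v'$ (possibly $v'=v$), we replace the Poisson points earlier than $t_v-49h-R$ by the past copy of $v$. We replace those later than $t_{v'}+49h+R$ by the future copy of $v'$. Averaging the least action over the copies gives $\Phi_h$.

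Up to the end of the core of $v$, all classes beginning at $v$ see the same potential. From the beginning of that core onward, so do all classes ending at $v$. On their own cores, all classes see $F$. Consequently, \emph{exchanging the tails of two paths that meet in the core of a junction preserves their total action.}

\begin{lemma}\label{lem:chain}
Let $\Pi_i=\Pi^\pm(v_{i-1},v_i)$, $1\le i\le n$, be pieces with alternating signs. Let $\Sigma$ be the class of paths from $a_{v_0}$ to $b_{v_n}$ that stay within $3\ell$ of the broken line $a_{v_0},v_0,\dots,v_n,b_{v_n}$. Then
\[
Z(\Sigma)\le\sum_{i=1}^nZ(\Pi_i)-\sum_{i=1}^{n-1}Z(J^*_{v_i}).
\]
\end{lemma}

\begin{proof}
Choose a nearly optimal path in each $\Pi_i$. By \eqref{eq:gates}, the paths in $\Pi_i$ and $\Pi_{i+1}$ are in opposite weak orders at the two ends of the core of $v_i$, so they meet in it. Exchanging tails at these meetings gives one path in $\Sigma$ and one in each $J^*_{v_i}$, $1\le i<n$. Average over the copies. The terms $g(\ell)$ cancel.
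\end{proof}

The next proposition uses the fact that $\pm1$ are the endpoints of the flat piece.

\begin{proposition}\label{prop:cheap}
For all $M\ge1$ and $\eps>0$ there is $\ell_0$ such that, for $\ell\ge\ell_0$, every piece $\Pi$ satisfies $\E\min(Z(\Pi),M)\le\eps$.
\end{proposition}

\begin{proof}
By reflection it suffices to treat $\Pi^+$, with a given $\tau$. Let $N=\lceil\ell^4\rceil$. Let $\Gamma$ be a path from $(0,0)$ to $(N\tau,N\tau)$ whose action is within $1$ of the infimum, and put $\bar\Gamma_s=\Gamma_s-s$. A small $\eta>0$ will be chosen later, depending only on $M$ and $\eps$.

\emph{Step 1: $\Gamma$ is nearly straight.}
For $0\le k<N$, let $\omega_k$ be the oscillation of $\bar\Gamma$ on $[k\tau,(k+1)\tau]$. Let $r_k$ be the maximum of $\bar\Gamma_{s'}-\bar\Gamma_s$ over $s\le s'$ in this interval. By Proposition~\ref{prop:basic}(a)--(c), w.o.p.\ $\Gamma$ stays in $[-\ell^{10},\ell^{10}]^2$ and
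\[
\sum_k\big[\theta(r_k-\delta\tau)-C_\delta\ell^\beta\big]\le A(\Gamma)\le C(N\ell)^\beta .
\]
So $\sum r_k\le2\delta\tau N$ for large $\ell$. We have $\omega_k\le3r_k-(\bar\Gamma_{(k+1)\tau}-\bar\Gamma_{k\tau})$, and the increments of $\bar\Gamma$ sum to zero. Choosing $\delta$ small, we get w.o.p.
\begin{equation}\label{eq:straight}
\sum_k\omega_k\le\eta hN,\qquad A(\Gamma)\le C(N\ell)^\beta .
\end{equation}
We work on this event.

\emph{Step 2: placing junctions across $\Gamma$.}
For $1\le k<N$, let $P^\pm_k=\Gamma(k\tau\pm49h)$ and $p_k=\frac12(P_k^-+P_k^+)-k\tau$. Set $p_0=0$. The total variation of $(p_k)$ is at most $3\eta hN$. Lemma~\ref{lem:round} gives integers $i_k$ with
\[
i_0=0,\qquad |p_k-hi_k|\le h,\qquad\sum_k|i_k-i_{k-1}|\le9\eta N.
\]
Put $v_k=(k\tau,x_k)$, where $x_k=k\tau+hi_k$. We choose a junction $J_k$ as follows.
\begin{itemize}
\item If $P_k^+-P_k^-\ge25h$, let $J_k=J^0_{v_k}$. Then $P^-_k<x_k-11h$ and $P_k^+>x_k+11h$, while paths in $J_k$ are within $3h$ of $x_k$ at both ends of the core.
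\item Otherwise let $J_k=J^1_{v_k}$. Then $P^-_k>x_k-14h$ and $P_k^+<x_k+14h$, while paths in $J_k$ enter the core at or below $x_k-22h$ and leave it at or above $x_k+22h$.
\end{itemize}
In both cases every path in $J_k$ meets $\Gamma$ in the core.

Call $k$ \emph{good} if $k\le N-2$, $i_{k+1}=i_k$, and $\omega_{k-1}+\omega_k+\omega_{k+1}\le h$. For large $\ell$, the set $B$ of the other indices in $[1,N-1]$ has at most $13\eta N$ elements. If $k$ is good, then $J_k$ and $J_{k+1}$ are both of type $J^0$, and $|\bar\Gamma-hi_k|\le2h$ on $[(k-1)\tau,(k+2)\tau]$.

\emph{Step 3: cutting $\Gamma$.}
Choose nearly optimal paths $\pi_k\in J_k$ and exchange tails with $\Gamma$ in each core. For $1\le k\le N-2$ we obtain a path that starts along $\pi_k$, follows $\Gamma$, and ends along $\pi_{k+1}$. It belongs to a class $\Sigma_k$, defined as $\Pi^+(v_k,v_{k+1})$ if $k$ is good, and as the class of all paths with these endpoints otherwise.

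Two more paths are left over, each containing an endpoint of $\Gamma$. Proposition~\ref{prop:basic}(a) bounds their actions from below. Averaging over the copies, we get
\begin{equation}\label{eq:cut}
\sum_{k=1}^{N-2}\Phi_h(\Sigma_k)\le\sum_{k=1}^{N-1}\Phi_h(J_k)+A(\Gamma)+C\ell+\bar\Xi,
\end{equation}
where $\bar\Xi\ge0$ and $\E\bar\Xi\le C$.

\emph{Step 4: the environment along $\Gamma$ is typical.}
For deterministic $k$ and $i$, let $v=(k\tau,k\tau+hi)$ and define
\begin{gather*}
X_k(i)=Z\big(\Pi^+(v,v+(\tau,\tau))\big),\qquad Y_k(i)=Z(J_v^0),\\
W_k(i)=|Z(J_v^1)|+\sup_{a,b}\frac{(g(\ell)-\Phi_h(a,b))^+}{e(\ell)} .
\end{gather*}
Here $a$ is the starting point of $J^0_v$ or $J^1_v$, and $b$ is the final point of a junction at any point of $v+(\tau,\tau)+\{0\}\times h\Z$.

For a large constant $S$, Proposition~\ref{prop:basic}(a) shows that the pairs with $|x_b-x_a|>S\ell$ contribute to the supremum a variable with bounded $L^3$ norm. There are boundedly many other pairs. So Lemmas~\ref{lem:lower} and~\ref{lem:junction} show that
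\[
V_k(i)=\min(X_k(i),M)-Y_k(i)\quad\text{and}\quad V'_k(i)=M+|Y_k(i)|+W_k(i)
\]
have tails at most $C_M\lambda^{-3}$. Their laws do not depend on $(k,i)$. The rows with even $k$ are independent, and so are those with odd $k$. Subtracting the terms $g(\ell)$ in \eqref{eq:cut}, dividing by $e(\ell)$, and using \eqref{eq:straight}, we obtain
\[
\sum_{k=1}^{N-1}V_k(i_k)\le2\sum_{k\in B}V_k'(i_k)+\ell^\alpha\big(C(N\ell)^\beta+C\ell+\bar\Xi\big).
\]

Choose $\eta$ small and apply Lemma~\ref{lem:greedy} and Markov's inequality. For large $\ell$, with positive probability, \eqref{eq:straight} holds, $\bar\Xi\le\ell$, the left side is at least $(N-1)\E V_1(0)-\eps N/8$, and the first term on the right is at most $\eps N/8$. The last term is $o(N)$, because $\alpha+5\beta<4$. Hence $\E V_1(0)\le\eps/2$ for large $\ell$. Since $\E Y_1(0)\to0$, the proposition follows.
\end{proof}

By Lemma~\ref{lem:lower}, the negative part of $Z(\Pi)$ is bounded in $L^2$. So Proposition~\ref{prop:cheap} with $\eps=1$ gives, with $C$ independent of $M$,
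\begin{equation}\label{eq:weak}
\Prb(Z(\Pi)>M)\le C/M\qquad\text{for }\ell\ge\ell_0(M).
\end{equation}

\subsection{Main proof}\label{sec:proof}
Fix an integer $k_0$ with $2^{-k_0}\le\kappa/400$. In the next two statements, $\zeta$ is a $\frac34$-Lipschitz path on $[0,t]$, and
\[
t\in[2^j,2^{j+1}],\qquad\ell=100h\in[2^{j-k_0},2^{j-k_0+1}].
\]
Thus $t/\ell$ is bounded and $200\ell\le\kappa t$. For $0<s\le\ell/2$, let $\zeta^{(s)}$ be $\zeta$ reparametrized affinely onto $[s,t-s]$. This path is $0.8$-Lipschitz and stays within $\ell$ of $\zeta$. We first show that the upper tail of $Z=Z(\Sigma(\zeta))$ is uniformly integrable.

\begin{lemma}\label{lem:upper}
For large $j$, $\|Z^+\|_2\le C$, uniformly in $\zeta$ and $\ell$.
\end{lemma}

\begin{proof}
Let $r$ be an integer with $r_0\le r\le\sqrt\ell$, where $r_0$ is a large constant. We use junctions and pieces at the smaller scale
\[
\ell_r=100h_r=\frac{t-2h}{40r+0.98}.
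\]
Consider the oriented lattice with steps $(40\ell_r,\pm36\ell_r)$ and rows $0,\dots,r$, with row $0$ at time $h+49h_r$. A chain of pieces from row $0$ to row $r$ then has the core $[h,t-h]$.

Each edge consists of a piece $\Pi^+$ followed by a piece $\Pi^-$, with $\tau=38\ell_r$ and $\tau=2\ell_r$ in one order or the other. Call the edge \emph{open} if, in the normalization of scale $\ell_r$, both pieces have $Z\le M$ and the junctions $J^*$ at their starting vertices have $Z\ge-M$. These events have a bounded range of dependence. By \eqref{eq:weak} and Lemma~\ref{lem:junction}, we can fix $M$ so that Lemma~\ref{lem:perc} applies for all large $j$. Thus, with probability at least $1-Ce^{-cr}$, an open path joins a vertex $v$ of row $0$ to a vertex $v'$ of row $r$, with all its vertices within $h/10$ of $\zeta^{(h)}$.

This event and the choice of the path are $\Fc_{[h,t-h]}$-measurable. By Lemma~\ref{lem:chain}, the paths from $a_v$ to $b_{v'}$ along this chain have averaged action at most $g(\ell_r)+4rMe(\ell_r)$.

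Now use Lemma~\ref{lem:transfer}, with $h_r$ in place of $h$, to move the endpoints to those of $\zeta$. The slopes involved are at most $1/4$, and the resulting paths lie in $\Sigma(\zeta)$. For each possible $v$ and $v'$, the variables $T$ are independent of $\Fc_{[h,t-h]}$ and have means at most $Cr^\alpha e(h_r)$. By \eqref{eq:reg}, we conclude that
\[
\Prb(Z>Cr^2)\le Ce^{-cr},\qquad r_0\le r\le\sqrt\ell .
\]
Using $\zeta$ itself as a competitor gives $\|Z^+\|_4\le C\ell^2$, which controls the remaining range.
\end{proof}

\begin{proposition}\label{prop:improve}
Let $g_j=\inf\{g(t):t\in[2^j,2^{j+1}]\}$. For every $\eps>0$ and all sufficiently large $j$,
\[
\oU_j\le g_{j-k_0}+\eps e_j .
\]
\end{proposition}

\begin{proof}
Divide $[\ell/2,t-\ell/2]$ into equal intervals of length between $20\ell$ and $40\ell$. On each interval, join the two values of $\zeta^{(\ell/2)}$ by a segment of slope $1$ followed by a segment of slope $-1$. Both segments have duration in $[2\ell,36\ell]$. This gives a chain of boundedly many pieces $\Pi_i$ with alternating signs, and all paths along it lie in $\Sigma(\zeta)$.

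Put $X_i=Z(\Pi_i)$, and let $Y_i=Z(J^*_{v_i})$ at the inner vertices. Let
\[
Z'=\sum_i\min(X_i,M)-\sum_iY_i,\qquad\mathcal G=\{X_i\le M\text{ for all }i\}.
\]
By Lemma~\ref{lem:chain}, $Z\le Z'$ on $\mathcal G$. By \eqref{eq:weak}, $\Prb(\mathcal G^c)\le C/M$. The $L^2$ norms of $Z^+$ and $(Z')^-$ are bounded independently of $M$, by Lemmas~\ref{lem:upper}, \ref{lem:lower} and~\ref{lem:junction}. Therefore
\[
\E Z\le\E Z'+\E\big[(Z^++(Z')^-)\mathbf 1_{\mathcal G^c}\big]\le\sum_i\E\min(X_i,M)+CM^{-1/2}.
\]
Choose $M$ large and then apply Proposition~\ref{prop:cheap}. This makes the right side arbitrarily small for large $j$, uniformly in $\zeta$ and $\ell$. Since $\E A(\Sigma(\zeta))=g(\ell)+e(\ell)\E Z$ and $e(\ell)\le Ce_j$, it remains to take the supremum over $\zeta$ and the infimum over $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: mean actions are bounded.}
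By convexity, $u(t,x)\ge2g(t)-u(t,-x)$, so $\uU_j\ge2g_j-\oU_j$. Together with Proposition~\ref{prop:improve}, this gives
\begin{equation}\label{eq:rec}
o_j\le2(\oU_j-g_j)\le2(g_{j-k_0}-g_j)+2\eps e_j,\qquad j\ge j_0(\eps).
\end{equation}
For an integer $m$, let $w_j=\min(1,2^{-0.57(j-m)})$. Since $\beta<0.57<\alpha$, all the series below converge, and
\[
\sum_jw_je_j\le C_0+C_0\sum_jw_jo_j
\]
with $C_0$ independent of $m$. Since $w_j$ is nonincreasing and $g_j\ge0$,
\[
\sum_{j\ge j_0}w_j(g_{j-k_0}-g_j)\le\sum_{j_0-k_0\le j<j_0}g_j .
\]
Take $\eps=1/(4C_0)$ and sum \eqref{eq:rec} with the weights $w_j$. We find that $\sum w_jo_j$ is bounded independently of $m$. Letting $m\to\infty$ gives $\sum o_j<\infty$. Consecutive intervals $[\uU_j,\oU_j]$ intersect, so $U=\sup_j\oU_j<\infty$.

\emph{Step 2: actions are bounded below.}
Let $\gamma$ be a deterministic Lipschitz path on $[0,t]$, with $t\ge4R$. Let $\mathcal H$ be generated by the Poisson points with time coordinate in $(R,t-R)$. These points do not affect $F$ at times outside $[0,t]$. For $D$ widely spaced spatial translates $\gamma^i$ of $\gamma$, the variables $\E[A(\gamma^i)\mid\mathcal H]$ are i.i.d.

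Choose $a_0$ so far in the past, and $b_0$ so far in the future, that they can be joined to the endpoints of every $\gamma^i$ with slope at most $3/4$. These connections are independent of $\mathcal H$, so
\[
0\le\E A(a_0,b_0)\le2U+\E\min_{i\le D}\E[A(\gamma^i)\mid\mathcal H].
\]
Letting $D\to\infty$ shows that $\E[A(\gamma)\mid\mathcal H]\ge-2U$ almost surely. The other Poisson points contribute at most a constant to this conditional expectation. Hence, almost surely,
\begin{equation}\label{eq:hard}
\int_0^tL(\dot\gamma_s)\,ds+\sum_{t_i\in(R,t-R)}\int_0^t\varphi_i(s-t_i,\gamma_s-x_i)\,ds\ge-C,
\end{equation}
where $C$ does not depend on $\gamma$ or $t$.

\emph{Step 3: conclusion.}
With positive probability the sum in \eqref{eq:hard} vanishes. Taking $\gamma_s=vs$ and letting $t\to\infty$ gives $L\ge0$.

Suppose that some $\varphi$ in the support of $\Q$ takes a negative value. Then there is a Lipschitz path $\gamma$ on $[0,4R]$ with $\int\varphi(s-2R,\gamma_s)ds<0$: it stays outside the support of the bump, except for a very quick trip to a point of negativity and a short stay there. For every $n$, with positive probability, the nonzero terms of the sum in \eqref{eq:hard} come from exactly $n$ Poisson points, all close to $(2R,0,\varphi)$. For large $n$ this contradicts \eqref{eq:hard}.

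So $\Q$-almost every bump is nonnegative, and Jensen's inequality gives $\Lambda\ge L\ge0$. By \eqref{eq:flat}, $L=\Lambda=0$ on $[-1,1]$.
\end{proof}

\section{Bounds on Optimal Paths and Their Actions}\label{sec:bounds}

Let $\mathcal M(t,x)$ be the sum of $\|\varphi_i\|$ over the Poisson points within sup-distance $2R$ of $(t,x)$. In particular, $|F|\le\mathcal M$. The following lemma holds in every dimension and is a variant of the estimates in \cite[Section~4]{BD}.

\begin{lemma}\label{lem:animal}
There are random variables $\Xi_a\ge0$, depending on $a$ only through the unit cube containing it and having a uniformly bounded exponential moment, such that every path through $a$ of duration $t$ satisfies, for every $m>0$,
\begin{gather*}
\int\mathcal M(s,\gamma_s)ds\le C(1+t+|\gamma|)+\Xi_a,\\
A(\gamma)\ge\frac12\int|L(\dot\gamma_s)|ds+m|\gamma|-C_m(1+t)-\Xi_a .
\end{gather*}
\end{lemma}

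\begin{proof}
Let $\mathcal M_Q$ be the supremum of $\mathcal M$ over a unit lattice cube $Q$. By Campbell's formula, for small $c>0$, every finite set $S$ of cubes satisfies $\E\exp(c\sum_{Q\in S}\mathcal M_Q)\le C^{|S|}$. There are at most $C^n$ connected sets of $n$ cubes containing a given cube, where cubes that touch are considered adjacent. So for large $q$,
\[
\Xi_a=\sup_S\Big(\sum_{Q\in S}\mathcal M_Q-q|S|\Big)^+
\]
has an exponential moment, the supremum being over connected sets containing the cube of $a$. A path meets a connected set of at most $C(1+t+|\gamma|)$ cubes and spends at most unit time in each. This gives the first bound. The second follows from the superlinearity of $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
Part (a) is contained in Lemma~\ref{lem:animal}. W.o.p.\ at scale $n$, both $\Xi_a$ and $|F(a)|$ are at most $\log^2n$ throughout any box of polynomial size. On this event, near-minimizers of duration at most $n$ and bounded mean slope have length at most $Cn$. Also, a segment of bounded duration and slope has action at most $C\log^2n$.

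\emph{Concentration.}
Let $1\le t\le n$ and $|x|\le St$. W.o.p., $A((0,0),(t,x))$ is unchanged if we confine paths to $[-Cn,Cn]$ and truncate $F$ at $\pm\log^2n$. Both versions have polynomially bounded second moments, so their means differ by $o(1)$. The modified version depends on $O(n)$ independent unit time slabs of Poisson points, each of which can change it by at most $C\log^2n$. By the bounded differences inequality,
\begin{equation}\label{eq:conc}
|A((0,0),(t,x))-u(t,x)|\le n^\beta\qquad\text{w.o.p.}
\end{equation}

\emph{Part (b).}
We have $u(t,x)\ge t\Lambda(x/t)\ge0$. For $y>0$, every path from $(0,0)$ to $(t,x+y)$ meets every path from $(0,y)$ to $(t,x)$. Exchanging tails gives $2u(t,x)\le u(t,x+y)+u(t,x-y)$. Since $u(t,\cdot)$ is locally bounded, it is convex.

For $\theta$ in a bounded set, let $\mu(t)=\inf_x[u(t,x)-\theta x]$. By Lemma~\ref{lem:animal}, only $|x|\le Ct$ matters for $t\ge1$. Cut a near-minimizer from $(0,0)$ to $(2t,x)$ at time $t$, and let $i$ be the integer nearest to its position. Extend the first half to $(t+1,i)$, and the second half backward to $(t-1,i)$. Applying \eqref{eq:conc} simultaneously for all $|i|\le Ct$, we obtain
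\[
\mu(2t)\ge2\mu(t+1)-Ct^\beta .
\]
Iterate this along $t_k=2+2^k(t-2)$, for $t\ge3$. Since $\limsup_k\mu(t_k)/t_k\le-\oH(\theta)$, we get $\mu(t)\le-t\oH(\theta)+Ct^\beta$.

For $|x|\le t$, take $\theta\in\partial_xu(t,x)$. It is bounded, because $0\le u(t,\cdot)\le Ct$ on $[-2t,2t]$. Then
\[
u(t,x)=\theta x+\mu(t)\le\theta x-t\oH(\theta)+Ct^\beta\le t\Lambda(x/t)+Ct^\beta=Ct^\beta .
\]
The case $1\le t<3$ follows from (a). Together with \eqref{eq:conc}, this proves (b).

\emph{Part (c).}
By \eqref{eq:flat}, $\oH(0)=0$ and $\oH(\pm\theta)/\theta\to1$ as $\theta\downarrow0$. Choose $\theta$ with $\oH(\pm\theta)\le(1+\delta)\theta$. It suffices to show, for $\theta'\in\{-\theta,0,\theta\}$, that
\[
A(a,b)\ge\theta'(x_b-x_a)-\oH(\theta')(t_b-t_a)-Cn^\beta .
\]
Extending paths at both ends by segments of duration between $1$ and $2$, we reduce to polynomially many pairs of lattice points. For pairs of slope at most $S$, use \eqref{eq:conc} and $u(t,x)\ge t\Lambda(x/t)\ge\theta'x-t\oH(\theta')$. For the others, use Lemma~\ref{lem:animal}, with $S$ large.

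\emph{Part (d).}
W.o.p., near-minimizers have action at most $Ct^\beta$. Split such a path at times $s<s'$ and apply (c) with $\delta=1$ to the three parts. This gives $|\gamma_{s'}-\gamma_s|\le2(s'-s)+Ct^\beta$. So the restriction matters only on an event of superpolynomially small probability, whose contribution is controlled by (a).
\end{proof}

\section{Proof of the Lipschitz and homogenization results}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Let $v$ range over a bounded set, and let $|r|\le\delta_0$ and $T\ge1$. Let $\gamma$ be a path from $(0,0)$ to $(T,Tv)$ whose action is within $1$ of the infimum. Moving each Poisson point $(t_i,x_i)$ to $(t_i,x_i+t_ir)$ preserves the law of the environment. In the new environment, the path $\gamma_s+sr$ has action
\[
B(r)=\int_0^T\Big[L(\dot\gamma_s+r)+\sum_i\varphi_i\big(s-t_i,\gamma_s-x_i+(s-t_i)r\big)\Big]ds .
\]
By \eqref{eq:L2}, Taylor's formula, and Lemma~\ref{lem:animal},
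\[
B(r)+B(-r)-2B(0)\le C|r|^2\int_0^T\big[1+|L(\dot\gamma_s)|+\mathcal M(s,\gamma_s)\big]ds\le C|r|^2(T+\Xi_0).
\]
Bound the least actions in the two sheared environments by $B(\pm r)$, take expectations, divide by $T$, and let $T\to\infty$. We get
\[
0\le\Lambda(v+r)+\Lambda(v-r)-2\Lambda(v)\le C|r|^2 .
\]
Hence the Hessians of mollifications of $\Lambda$ are locally uniformly bounded, and $\nabla\Lambda$ is locally Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hjb}]
(i) On the nondegenerate interval $I=\partial\oH(p)$ we have $\Lambda(v)=pv-\oH(p)$. By Theorem~\ref{thm:main}, $F\ge0$ and $L(v)=pv-\oH(p)$ on $I$. Since $L$ is convex, $H(p)=\oH(p)$ and $I\subset\partial H(p)$.

(ii) Let $p,p'$ lie in a bounded set, and let $v\in\partial\oH(p)$. Then $v$ is bounded and $\nabla\Lambda(v)=p$. For large $K$, put $w=v+(p'-p)/K$. Theorem~\ref{thm:lip} gives $\Lambda(w)\le\Lambda(v)+\langle p,w-v\rangle+\frac K2|w-v|^2$. Therefore
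\[
\oH(p')\ge\langle p',w\rangle-\Lambda(w)\ge\oH(p)+\langle v,p'-p\rangle+\frac{|p'-p|^2}{2K}.\qedhere
\]
\end{proof}

\section{Technical Lemmas}\label{sec:tech}

\begin{lemma}\label{lem:round}
Let $(p_k)$ be a real sequence with $p_0=0$, and let $b>0$. There are integers $i_k$ with $i_0=0$, $|p_k-bi_k|\le b$, and $\sum|i_k-i_{k-1}|\le\frac3b\sum|p_k-p_{k-1}|$.
\end{lemma}

\begin{proof}
Keep $i_k=i_{k-1}$ if $|p_k-bi_{k-1}|\le b$. Otherwise reset $i_k$ to the integer nearest to $p_k/b$. Between consecutive resets, $p$ changes by some $\Delta$ with $|\Delta|>b/2$, and $bi$ changes by at most $|\Delta|+b\le3|\Delta|$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $V_k(i)$, $1\le k\le N$, $i\in\Z$, all have the law of a variable $V$ with $\Prb(|V|>\lambda)\le C_1\lambda^{-3}$ for $\lambda\ge1$. Suppose that the rows $V_k(\cdot)$ with even $k$ are independent, and so are those with odd $k$. For every $\eps>0$ there are $\eta>0$ and $N_0$, depending only on $\eps$ and $C_1$, such that for $N\ge N_0$,
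\[
\E\max\bigg\{\Big|\sum_{k=1}^N\big(V_k(i_k)-\E V\big)\Big|+\sum_{k\in B}|V_k(i_k)|\bigg\}\le\eps N .
\]
The maximum is over integer sequences with $i_0=0$ and total variation at most $\eta N$, and over sets $B$ with at most $\eta N$ elements.
\end{lemma}

\begin{proof}
For $1\le m\le3N$, there are at most $(CN/m)^m$ integer sequences with $i_0=0$ and total variation at most $m$. We take $\eta\le1$.

For $\lambda\ge1$, let $G(\lambda)$ be the maximum, over admissible sequences, of the number of $k$ with $|V_k(i_k)|>\lambda$. Put $b=\lceil\lambda^{3/2}\rceil$. If $b\ge N$, counting all sites with $|i|\le N$ gives $\E G(\lambda)\le CN^2\lambda^{-3}\le CN\lambda^{-3/2}$.

If $b<N$, then by Lemma~\ref{lem:round} every admissible sequence stays within $b$ of one of at most $(Cb)^{3N/b}$ fixed sequences. For each of these, row $k$ contains a value exceeding $\lambda$ in absolute value within distance $b$ with probability at most $Cb\lambda^{-3}$. An exponential moment bound and a union bound, applied to each parity of $k$, give
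\[
\E G(\lambda)\le C\Big(\frac{N\log(2b)}b+Nb\lambda^{-3}\Big)\le CN\lambda^{-5/4}.
\]

Integrating in $\lambda$, we see that the values with $|V_k(i_k)|>M$ contribute at most $CNM^{-1/4}$ to the expectation in the lemma. For the remaining values, Hoeffding's inequality and a union bound give the contribution
\[
CM\sqrt{N\big(1+N\eta\log(C/\eta)\big)}+M\eta N .
\]
Choose $M$, then $\eta$, and then $N_0$.
\end{proof}

\begin{lemma}\label{lem:perc}
Consider the vertices $(k,i)$ with $0\le k\le r$ and $k+i$ even, and the oriented edges from $(k,i)$ to $(k+1,i\pm1)$. Suppose that each edge is closed with probability at most $p$, and that edges at mutual distances greater than $D$ are jointly independent. Let $\zeta$ be $\frac89$-Lipschitz and $W\ge100$. If $p\le p_0(D)$, then, with probability at least $1-Cre^{-W}$, an open path joins row $0$ to row $r$ inside the tube $|i-\zeta(k)|\le W$.
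\end{lemma}

\begin{proof}
We draw $k$ vertically. Call a vertex wet if it can be reached from row $0$ by an open path in the tube, and surround it by the diamond of $\ell^1$-radius $1$. Suppose that row $r$ has no wet vertex.

All vertices of row $0$ in the tube are wet. So the upper outer boundary of the union of the diamonds contains a path of distinct diamond sides that runs from within distance $5$ of the left wall to within distance $5$ of the right wall. We take it to have no intermediate visits to these two zones, and to keep the wet diamonds on its right. Each of its steps to the right crosses an edge from a wet vertex to a vertex of the tube that is not wet. Such an edge is closed.

If the path has $m$ steps, its net displacement to the right is at least $W-\frac89m$. Hence $m\ge W/2$, and at least $m/18$ steps go to the right. There are at most $Cr4^m$ such paths, and each has probability at most $p^{c_Dm}$ of crossing only closed edges on its rightward steps. Summing over $m\ge W/2$ completes the proof.
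\end{proof}

\end{document}
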